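\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{|0\rangle}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{On the algebraic Bethe ansatz: Norms and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nested algebraic Bethe ansatz is proved to be complete for the homogeneous
trigonometric vertex models of types B$_n^{(1)}$, C$_n^{(1)}$, D$_n^{(1)}$,
A$_{2n}^{(2)}$ and A$_{2n-1}^{(2)}$. For every rank and length, and for generic
anisotropy and diagonal twist, the transfer matrix has simple spectrum and all its
eigenvectors are Bethe vectors with finite, non-singular roots. Their norms are Gaudin
determinants. For $q>0$, $q\neq1$, removing the twist gives an orthogonal eigenbasis
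for periodic boundary conditions.
\end{abstract}

\section{Introduction}

A solution of the Yang--Baxter equation defines a vertex model with commuting transfer
matrices, and to solve the model is to diagonalize them. For the vector representations
of the non-exceptional affine Lie algebras, the solutions are due to Bazhanov and Jimbo
\cite{Baz,Jim}. The eigenvalues were proposed by Reshetikhin \cite{Res87}. The
eigenvectors were built by Tarasov for the Izergin--Korepin model \cite{Tar88}, and in
higher rank by Martins, Ramos and Galleas \cite{MR,GM}. Lima-Santos \cite{LS} worked
out this nested construction for the five families named above.

The result of \cite{LS} is conditional: if the rapidities solve the Bethe equations,
then a certain vector satisfies the eigenvalue equation. It does not say that there are
enough solutions, that the vectors are non-zero, or that they span the space of states.

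Later work has given other constructions of Bethe vectors, for
$U_q(\mathfrak{sp}_{2n})$ and $U_q(\mathfrak{so}_{2n})$ \cite{GR}, for quiver algebras
\cite{AO} and for all classical Yangians \cite{LPR26}. For untwisted algebras all
eigenvalues are known to have Baxter's form \cite{FH}. Completeness is known for generic
inhomogeneous $\mathfrak{sl}_2$ chains \cite{TV95}, for rational chains of type A,
including the homogeneous ones \cite{MTV,Tar18,CLV}, and for generic Gaudin models of
classical type \cite{LMV}. For rational $\mathfrak{so}_{2r}$ chains, the correct count
of solutions is reported in \cite{EV} as an experimental fact. For quivers, and hence
for D$_n^{(1)}$, the spectrum is described in \cite{AO} by a Bethe scheme. It remains to
decide whether its points are simple and non-singular when the chain is homogeneous.
Gaudin's norm formula has been proved in type A \cite{Kor,Res86,TV94,HLPRS} and for
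rational $\mathfrak o_{2n+1}$ models \cite{LPR25}.

In this work we prove the norm formula for all five trigonometric families. We then
prove completeness and simplicity of the spectrum for the \emph{homogeneous} chains, in
every weight sector. We know of no earlier proof of these statements for these families,
apart from low-rank cases related to type A.

Several tools are borrowed. Defining Bethe vectors by a boundary condition that is an
eigenvector of vacuum matrix elements is an idea found in \cite{AO}; see also
\cite{Ger}. Cutting the chain in two, and treating logarithmic derivatives as free
variables, go back to \cite{Kor,IK}. Counting solutions at extreme twist is the method
of \cite{TV95}. Allowing repeated roots and using a Hermitian structure follow
\cite{MTV,Tar18}. The residue argument for non-vanishing is adapted from the Gaudin
model \cite{MTV09,Var}.

The paper is organized as follows. Section 2 recalls the models and section 3 states
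the results. In section 4 we construct the Bethe states, and in section 5 we prove that
they are eigenvectors. The norms are computed in section 6, and completeness is proved
in section 7. Section 8 contains our conclusions. The D$_n^{(1)}$ models need some extra
steps, given in the appendix.

\section{The vertex models}

Let $V=\C^N$, where $N=2n+1$ for B$_n^{(1)}$ and A$_{2n}^{(2)}$ ($n\ge1$), and $N=2n$
for C$_n^{(1)}$, A$_{2n-1}^{(2)}$ ($n\ge2$) and D$_n^{(1)}$ ($n\ge3$). Put
$\alpha'=N+1-\alpha$. Throughout, $q\ne0$ is not a root of unity, and $q^{1/2}$ is
fixed. We normalize Jimbo's matrix by
\begin{align}
w_1R(x)={}&w_1\sum_{\alpha\ne\alpha'}E_{\alpha\alpha}\otimes E_{\alpha\alpha}
+w_2\sum_{\alpha\ne\beta,\beta'}E_{\alpha\alpha}\otimes E_{\beta\beta}
+\sum_{\alpha,\beta}y_{\alpha\beta}E_{\alpha\beta}\otimes E_{\alpha'\beta'}\notag\\
&+\sum_{\alpha<\beta,\ \alpha\ne\beta'}
\bigl(w_3E_{\alpha\beta}\otimes E_{\beta\alpha}
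+w_4E_{\beta\alpha}\otimes E_{\alpha\beta}\bigr),
\end{align}
where $w_1=(x-q^2)(x-\xi)$, $w_2=q(x-1)(x-\xi)$, $w_3=(1-q^2)(x-\xi)$, $w_4=xw_3$ and
\begin{equation}
y_{\alpha\beta}=\begin{cases}
(q^2x-\xi)(x-1),&\alpha=\beta\ne\alpha',\\
q(x-\xi)(x-1)+(\xi-1)(q^2-1)x,&\alpha=\beta=\alpha',\\
(q^2-1)\bigl(\varepsilon_\alpha\varepsilon_\beta\,\xi q^{\bar\alpha-\bar\beta}(x-1)
-\delta_{\alpha\beta'}(x-\xi)\bigr),&\alpha<\beta,\\
(q^2-1)x\bigl(\varepsilon_\alpha\varepsilon_\beta\,q^{\bar\alpha-\bar\beta}(x-1)
-\delta_{\alpha\beta'}(x-\xi)\bigr),&\alpha>\beta.
\end{cases}
\end{equation}
Here $\xi=q^{2n-1},q^{2n+2},q^{2n-2},-q^{2n+1},-q^{2n}$ for B$_n^{(1)}$, C$_n^{(1)}$,
D$_n^{(1)}$, A$_{2n}^{(2)}$, A$_{2n-1}^{(2)}$, respectively. For C$_n^{(1)}$,
$\varepsilon_\alpha=\operatorname{sgn}(\alpha'-\alpha)$ and
$\bar\alpha=\alpha-\varepsilon_\alpha/2$. Otherwise $\varepsilon_\alpha=1$ and
$\bar\alpha=\alpha+\operatorname{sgn}(\alpha'-\alpha)/2$.

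A \emph{twist} is a matrix $K=\operatorname{diag}(k_1,\dots,k_N)$ with
$k_\alpha k_{\alpha'}=1$, and $k_{n+1}=1$ if $N$ is odd. Let $\mathcal P$ be the
permutation and $\check R=\mathcal PR$. We use the following standard properties
\cite{Baz,Jim}.
\begin{itemize}
\item $R$ solves the Yang--Baxter equation and commutes with $K\otimes K$.
\item $R(1)=\mathcal P$, $\check R(x)\check R(1/x)=1$, and $\check R(x)$ is symmetric.
\item (Crossing.) The image of $(w_1\check R)(\xi)$ is spanned by one
$K\otimes K$-invariant vector $\omega$, and $R_{13}(x)R_{23}(\xi x)$ is a scalar on
$\omega\otimes V$.
\end{itemize}
Put $\xi^\flat=\xi/q^2$ and
\begin{equation}
f(x)=\frac{x-q^2}{q(x-1)},\qquad b(x)=\frac1{f(x)}=f(q^2/x),\qquad
c(x)=\frac{y_{11}}{w_1}=b(x)\,b(x/\xi^\flat).
\end{equation}

Write $V=\C e_1\oplus W\oplus\C e_N$ and give the three summands the \emph{charges}
$0,1,2$. The matrix $R$ conserves the total charge. The nesting rests on the identity
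\cite[section 4]{LS}
\begin{equation}\label{nest}
R^\flat=R_{W,W}-c^{-1}R_{W,N1}R_{N1,W}.
\end{equation}
The subscripts $W$ and $N1$ refer to $W\otimes W$ and $e_N\otimes e_1$, and $R^\flat$
is the matrix of the same family with $n-1$ and $\xi^\flat$ in place of $n$ and $\xi$.
The sign $\flat$ will always mark this next \emph{layer}. Substituting the weights shows
that the nest ends in one of three ways.
\begin{itemize}
\item For odd $N$ it ends with $\dim W=1$ and $R^\flat(u/v)=g_n(v,u)/g_n(u,v)$, where
\[
g_n(u,v)=(u-q^2v)(qu-v)\quad(\mathrm B_n^{(1)}),\qquad
g_n(u,v)=u+qv\quad(\mathrm A_{2n}^{(2)}).
\]
\item C$_1^{(1)}$ and A$_1^{(2)}$ are six-vertex models, in which $f$ is replaced by
\[
f_n(x)=\frac{x-q^4}{q^2(x-1)}\quad(\mathrm C_n^{(1)}),\qquad
f_n(x)=\frac{x^2-q^4}{q^2(x^2-1)}\quad(\mathrm A_{2n-1}^{(2)}).
\]
\item After $e_4\to-e_4$, D$_2^{(1)}$ is the tensor product of two six-vertex models
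with the function $f$.
\end{itemize}
In all other cases we set $f_l=f$ and $g_l=1$, for $1\le l\le n$. A six-vertex model has
$V=\C e_1\oplus W$ with $\dim W=1$ and $R^\flat=1$. For it the results of sections
4--6 are classical \cite{Kor,IK}; one omits everything that involves charge $2$.

\section{The eigenvalue problem}

On $\mathcal H=V^{\otimes L}$, with inhomogeneities $z=(z_1,\dots,z_L)$, let
\begin{equation}
T(x)=R_{aL}(x/z_L)\cdots R_{a1}(x/z_1),\qquad t(x)=\operatorname{Tr}_aK_aT(x),\qquad
\vac=e_1^{\otimes L}.
\end{equation}
The model of \cite{LS} has $z_i=1$ and $K=1$. A set in the argument of a scalar function
stands for the product over its elements. For example, $d(x):=b(x/z)=\prod_ib(x/z_i)$.

For each \emph{colour} $l=1,\dots,n$ we take a set $u^{(l)}$ of $m_l$ roots, the zeros
of a monic polynomial $Q_l$. We put $u^{(0)}=z$, $u=u^{(1)}$ and $m=m_1$. The numbers
$m_l$ fix the weight of the state, so they must be independent; in \cite{LS} they are
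taken equal. The \emph{parent} of $l$ is $p(l)=l-1$, and $\tau_l=k_l/k_{l+1}$. The only
exception is D$_n^{(1)}$, where $p(n)=n-2$ and $\tau_n=k_{n-1}/k_{n+1}$. Define
\begin{equation}\label{Bl}
\theta_l(x)=\frac{f_l(x)\,g_l(1,x)}{f_l(1/x)\,g_l(x,1)},\qquad
\cB_l(x)=-\frac{\theta_l(x/u^{(l)})}{\tau_l\,f_l(x/u^{(p(l))})}
\prod_{k:\,p(k)=l}f_k(u^{(k)}/x).
\end{equation}
Thus $\theta_l=(x-q^2)/(q^2x-1)$, except that $\theta_n$ equals
\[
\frac{x-q}{qx-1},\qquad\frac{x-q^4}{q^4x-1},\qquad
\frac{(x-q^2)(qx+1)}{(q^2x-1)(x+q)},\qquad\frac{x^2-q^4}{q^4x^2-1}
\]
for B$_n^{(1)}$, C$_n^{(1)}$, A$_{2n}^{(2)}$, A$_{2n-1}^{(2)}$, respectively.

Put $h_l(v,v')=(v-v')f_l(v/v')g_l(v,v')$. The roots are called \emph{regular} if they
are non-zero and the following numbers are finite and non-zero: $h_l(v,v')$ for
$v,v'\in u^{(l)}$, and $f_l(v/v')$ for $v\in u^{(l)}$, $v'\in u^{(p(l))}$. This excludes
exact strings and singular roots. For regular roots the Bethe equations are
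\begin{equation}\label{BE}
\cB_l(x)\equiv1\pmod{Q_l(x)},\qquad l=1,\dots,n.
\end{equation}
For distinct roots they take the usual form $\cB_l(u^{(l)}_j)=1$. Let $\Delta$ be the
Jacobian of the coefficients of the remainders $(\cB_l-1)\bmod Q_l$ with respect to the
coefficients of the $Q_l$.

The Gaudin matrix $G$ has the entries
$\partial\log\cB_l(u^{(l)}_j)/\partial\log u^{(k)}_i$. Let $G_l$ be its principal
submatrix on the colours greater than $l$, so that $G_0=G$. A regular solution is
\emph{non-degenerate} if the roots of each colour are distinct and all $\det G_l\ne0$.

The eigenvalue is given by the known recursion
\begin{equation}\label{Lam}
\Lambda(x)=\lambda(x)+d(x)f(x/u)\Lambda^\flat(x)
+\frac{d(x)\,d(x/\xi^\flat)}{\lambda(x/\xi)},\qquad\lambda(x)=k_1f(u/x),
\end{equation}
where the next layer has the inhomogeneities $u$ and the twist $K^\flat=K|_W$. If $N=3$,
then $\Lambda^\flat(x)=R^\flat(x/u)$. For a six-vertex model the last term is absent and
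$\Lambda^\flat=k_2$. For the layer D$_2^{(1)}$, both $\Lambda$ and $\lambda$ are
$k_{n-1}$ times the product of the six-vertex expressions with the twists
$\operatorname{diag}(1,\tau_l^{-1})$, $l=n-1,n$.

The Bethe vector $\Psi$ and the dual vector $\Psi^*$ are defined in section 4. Let
$\nu_l=\operatorname{Res}_{x=1}f_l(x)$.

\begin{theorem}\label{thN}
For any $z$ and $K$, a non-degenerate solution satisfies $t(x)\Psi=\Lambda(x)\Psi$,
$\Psi^*t(x)=\Lambda(x)\Psi^*$ and
\begin{equation}\label{norm}
\Psi^*\Psi=\det G\;\prod_{l=1}^n\frac{\nu_l^{m_l}}{f_l(u^{(l)}/u^{(p(l))})}
\prod_{j\ne k}f_l(u^{(l)}_j/u^{(l)}_k)\,g_l(u^{(l)}_j,u^{(l)}_k).
\end{equation}
\end{theorem}

At a simple root $v$ of $Q_l$ the remainder of $\cB_l-1$ takes the value $\cB_l(v)-1$,
and $(\mathrm dQ_l)(v)=-Q_l'(v)\,\mathrm dv$. Hence, on solutions,
$\det G=\Delta\prod_{l,v}(-vQ_l'(v))$, and \eqref{norm} reads
\begin{equation}\label{norm2}
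\Psi^*\Psi=\Theta\Delta,\qquad
\Theta=\prod_{l=1}^n\frac{\prod_j(-\nu_lu^{(l)}_j)\prod_{j\ne k}h_l(u^{(l)}_j,u^{(l)}_k)}
{f_l(u^{(l)}/u^{(p(l))})}.
\end{equation}
The factor $\Theta$ is finite and non-zero for all regular roots, repeated or not.

\begin{theorem}\label{thC}
Fix the family, $n$ and $L$, and let $z_1=\dots=z_L=1$. Suppose that $q>0$, $q\ne1$, or
that $q$ lies outside a certain finite subset of $\C$. For all $K$ in a non-empty
Zariski open set there are $N^L$ regular solutions of \eqref{BE} with $\Delta\ne0$ whose
Bethe vectors form an eigenbasis of $t(x)$. Their eigenvalues \eqref{Lam} are pairwise
distinct, and the sum over these solutions gives
\begin{equation}\label{res}
\sum\frac{\Psi\,\Psi^*}{\Theta\Delta}=1_{\mathcal H}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thP}
Let $q>0$, $q\ne1$ and $z_i=1$. There is a one-parameter group of unitary twists along
which the $N^L$ lines $\C\Psi$ converge as $K\to1$. The limits are mutually orthogonal
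eigenlines of the periodic transfer matrix. Its whole spectrum, with multiplicities, is
given by \eqref{Lam} at the limiting roots in $\C\cup\{\infty\}$.
\end{theorem}

\section{The multi-particle Bethe state}

Let $u=(u_1,\dots,u_m)$ be generic. The operator $\bT(u)=T_1(u_1)\cdots T_m(u_m)$ acts
on $M\otimes\mathcal H$, where $M=V^{\otimes m}$. Let $\pi_j$ exchange the entries $j$
and $j+1$ of a sequence, and let $\check R_j=\check R_{j,j+1}(u_j/u_{j+1})$. The
Yang--Baxter equation gives
\begin{equation}\label{RTT}
\check R_j\bT(u)=\bT(\pi_ju)\check R_j.
\end{equation}

For a single site with inhomogeneity $\zeta$, put
$\cA(\zeta)=\langle e_1|\bT(u)|e_1\rangle\in\operatorname{End}M$. These operators
commute, because $\check R$ fixes $e_1\otimes e_1$ and its dual. They conserve the total
charge. They are also \emph{triangular}: they do not increase the charge to the right of
any cut of $M$. Indeed, the site meets the factors from right to left and starts with
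charge $0$. The charge to the right of a cut is preserved exactly when the site crosses
the cut in the state $e_1$. That part of $\cA$ is the tensor product of the operators
$\cA$ of the two pieces.

For $s\in\{0,1,2\}^m$ let $V_s\subset M$ be the subspace with charges $s_1,\dots,s_m$.
The diagonal block of $\cA(\zeta)$ on $V_s$ is the scalar
$\prod_{s_j=1}b(u_j/\zeta)\prod_{s_j=2}c(u_j/\zeta)$. These functions of $\zeta$ are
distinct. So there is a unique triangular operator $\bU$ with identity diagonal blocks
such that the spaces $M_s=\bU V_s$ are the joint eigenspaces. By uniqueness, $\bU$
factorizes at a cut in the same way as $\cA$.

Let $J(u)$ be the restriction of $\bU$ to $W^{\otimes m}$, and let $J^*(u)$ be the
$W^{\otimes m}$-component of $\bU^{-1}$. We define
\begin{equation}\label{Phi}
\Phi(u)=\langle e_1^{\otimes m}|\,\bT(u)\,J(u)\,\vac:\ W^{\otimes m}\to\mathcal H.
\end{equation}
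By triangularity, the last factor of a vector $J\varphi$ never contains $e_N$.

\begin{lemma}\label{lex}
$\check R_jJ(u)=J(\pi_ju)\check R^\flat_j$, and therefore
$\Phi(u)=\Phi(\pi_ju)\check R_j^\flat$.
\end{lemma}

\begin{proof}
By \eqref{RTT}, $\check R_j$ maps $M_s(u)$ to $M_{\pi_js}(\pi_ju)$. It is thus enough to
compare the $W^{\otimes m}$-components, and factorization reduces this to $m=2$. There
$J\varphi-\varphi$ is a multiple of $e_N\otimes e_1$, and $\check RJ\varphi$ has no
component $e_1\otimes e_N$. Hence
\begin{equation}\label{J2}
J\varphi=\varphi-(c^{-1}R_{N1,W}\varphi)\,e_N\otimes e_1,
\end{equation}
and the claim is \eqref{nest}.
\end{proof}

The Bethe vector is
\begin{equation}
\Psi=\Phi(u)F(u),
\end{equation}
where $F$ is the Bethe vector of the next layer, with inhomogeneities $u$. If $N=3$ we
take $F=\prod_{j<k}g_n(u_j,u_k)$. For a six-vertex model $F=1$, and for D$_2^{(1)}$ the
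Bethe vector is the product of two six-vertex ones. The Yang--Baxter equation gives
\begin{equation}\label{exz}
\check R_{i,i+1}(z_i/z_{i+1})\Psi(z)=\Psi(\pi_iz).
\end{equation}
In all cases $F$ obeys the corresponding relation, so $\Psi$ is symmetric in the roots
of each colour.

\begin{lemma}\label{lreg}
For regular roots, $\Psi$ is holomorphic in $z$ and in the coefficients of the $Q_l$.
\end{lemma}

\begin{proof}
We show by induction that, for non-zero arguments, the rational function $\Psi$ has
poles only where some $f_l(u^{(l)}/u^{(p(l))})$ has a vanishing factor. We must exclude
the divisors $u_j=\xi z_i$ and $u_j=ru_k$, with $r$ constant.

For the first we may take $j=m$, by symmetry. The vectors $T_{1\beta}(u_m)\vac$ with
$\beta<N$ involve only the weights $b$ and $w_3/w_1$, which have no pole at $\xi$.

For the second, let $v=J\varphi$, and let $v_{j:\beta}$ be its component with $e_\beta$
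in the factor $j$. Moving that factor to the last place by Lemma \ref{lex} gives
\[
\sum_\beta T^{>j}_{N\beta}(u_j)\,v_{j:\beta}=0,
\]
where $T^{>j}$ is the monodromy matrix of the factors $j+1,\dots,m$. The operator
$T^{>j}_{NN}$ is triangular, and its diagonal entries are products of values of $b$ and
$c$. So these equations determine $v$ from $\varphi$, in lexicographic order, with
denominators that depend on the ratios $u_j/u_k$, $k>j$.

The ratio $u_{m-1}/u_m$ enters only for $j=m-1$. Since $v_{m:N}=0$, that equation is
solved by \eqref{J2}, whose only pole is at $u_{m-1}/u_m=\xi^\flat$. A pole of the
symmetric function $\Psi$ at $u_j=ru_k$ would give poles at $u_{m-1}=r^{\pm1}u_m$ for
both signs. This is impossible, because $(\xi^\flat)^2\ne1$.
\end{proof}

Now cut the chain as $\mathcal H=\mathcal H_1\otimes\mathcal H_2$, so that
$T=T^{(2)}T^{(1)}$ and $d=d_1d_2$. For $I\subset\{1,\dots,m\}$ with complement $\bar I$,
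let $\sigma_I$ be the product of matrices $\check R^\flat$ that reorders $u$ into
$(u_I,u_{\bar I})$.

\begin{lemma}\label{lco}
We have
\begin{equation}\label{co}
\Phi(u)=\sum_Id_1(u_{\bar I})\,f(u_{\bar I}/u_I)\,
\bigl(\Phi_1(u_I)\otimes\Phi_2(u_{\bar I})\bigr)\sigma_I.
\end{equation}
\end{lemma}

\begin{proof}
Insert the projectors onto the $M_s$ between $\bT^{(2)}$ and $\bT^{(1)}$ in
\eqref{Phi}. By \eqref{RTT} and Lemma \ref{lex}, each term can be computed in any order
of the $u_j$.

If some $s_j=2$, put $u_j$ last. None of $J$, $\bT^{(1)}\vac$ and $\bU^{-1}$ raises the
charge of the last factor, so the term vanishes.

Otherwise arrange $s=(0^k,1^{m-k})$, and let $I=\{1,\dots,k\}$. The $V_s$-component of
$\bU^{-1}$ is $\langle e_1^{\otimes k}|\otimes J^*(u_{\bar I})$. Neither $J$ nor
$\bT^{(1)}(u_{\bar I})\vac$ raises the charge of the last $m-k$ factors, so both must
preserve it. Then $J$ acts as $J(u_I)\otimes J(u_{\bar I})$. Also
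$\bT^{(1)}(u_{\bar I})$ leaves $\mathcal H_1$ in its vacuum, and acts as a product of
operators $\cA(z_i)$, with eigenvalue $d_1(u_{\bar I})$. This gives the factor
$d_1(u_{\bar I})\Phi_1(u_I)$.

It remains to show that, for any chain,
\begin{equation}\label{aux}
\langle e_1^{\otimes m}|\bT(u)\,\bU(e_1^{\otimes k}\otimes\varphi)\vac
=f(u_{\bar I}/u_I)\,\Phi(u_{\bar I})\varphi.
\end{equation}
In the order $(u_{\bar I},u_I)$, the vector
$J(u_{\bar I})\varphi\otimes e_1^{\otimes k}$ lies in $M_{(1^{m-k},0^k)}$. The product
of matrices $\check R$ that restores the order maps it into $M_s$. The component of the
image along $e_1^{\otimes k}$ is
$\prod_{i\in I}\cA(u_i)J\varphi=b(u_{\bar I}/u_I)J\varphi$. So the image is
$b(u_{\bar I}/u_I)\,\bU(e_1^{\otimes k}\otimes\varphi)$. Now \eqref{aux} follows from
\eqref{RTT} and $T_{11}\vac=\vac$.
\end{proof}

These are the states of \cite{Tar88,MR,GM,LS}. To see this, split $J\varphi$ according
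to its first factor. The part in $W$ is $(1\otimes J)\varphi$. As in the last proof, the
coefficient of $e_N$ has components only in the $M_s$ with one entry $0$ and all others
$1$. Then \eqref{J2} and \eqref{aux} give the usual recursion
\[
\Phi(u)=T_{1W}(u_1)\otimes\Phi(u_2,\dots,u_m)
-T_{1N}(u_1)\sum_{j\ge2}f(\hat u/u_j)
\Bigl(\frac{R_{N1,W}}{c}\Bigl(\frac{u_1}{u_j}\Bigr)\otimes\Phi(\hat u)\Bigr)
\sigma_{\{1,j\}},
\]
where $\hat u$ is $u$ without $u_1$ and $u_j$.

The transposed matrix $R^t=\mathcal PR\mathcal P$ is obtained from $R$ by relabelling
$\alpha\to\alpha'$, and it has all the properties that we use. We define $\Psi^*$ as the
transpose of the Bethe vector built from $R^t$, with the sites in reverse order. Thus
\[
\Psi^*=F^*(u)\Phi^*(u),\qquad\Phi^*(u)=J^*(u)\langle0|\bT(u)|e_1^{\otimes m}\rangle,
\]
and every statement about $\Psi$ has a dual. In the dual of \eqref{co} the scalar factor
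is $d_2(u_I)f(u_I/u_{\bar I})$. For $N=3$ we have $F^*F=\prod_{j\ne k}g_n(u_j,u_k)$.

\section{The action of the transfer matrix}

Let $\rho$ move the first tensor factor to the last place. Since $R(1)=\mathcal P$,
\begin{equation}\label{tz}
t(z_1)=K_1\rho^{-1}\check R_{L-1,L}(z_1/z_L)\cdots\check R_{12}(z_1/z_2),
\end{equation}
and the other $t(z_i)$ are conjugate to operators of this form by matrices $\check R$.
By \eqref{exz}, the next lemma says that $t(z_i)\Psi=\lambda(z_i)\Psi$ whenever these
matrices are finite and invertible.

\begin{lemma}\label{lcyc}
For a regular solution with distinct roots in each colour and $\det G_l\neq0$ for
$l\ge1$, one has $K_1\rho^{-1}\Psi(z_2,\dots,z_L,z_1)=\lambda(z_1)\Psi(z)$.
\end{lemma}

\begin{proof}
Let $u$ move freely near its given value. Since $\det G_1\ne0$, the equations of the
higher colours determine their roots, and hence $F$, as holomorphic functions of $u$. By
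induction, in every order of the $u_j$,
\begin{equation}\label{cycF}
K^\flat_1\rho^{-1}F(u_2,\dots,u_m,u_1)=\lambda^\flat(u_1)F(u).
\end{equation}
For $N=3$ this holds with $\lambda^\flat=\Lambda^\flat$. By \eqref{Bl},
\begin{equation}\label{Bj}
B_j:=\cB_1(u_j)=d(u_j)\frac{\lambda^\flat(u_j)}{k_1}
\prod_{k\ne j}\frac{f(u_j/u_k)}{f(u_k/u_j)}.
\end{equation}

Take the first site as $\mathcal H_1$, and write \eqref{co} as $\Psi=\sum_I\Psi_I$.
Apply \eqref{co} also to $\mathcal H_2\otimes\mathcal H_1$. Conservation of weight gives
$K\Phi_1(u_I)=k_1^{1-|I|}\Phi_1(u_I)(K^\flat)^{\otimes|I|}$. Using \eqref{cycF} once for
each element of $I$, we find that the term in which $\mathcal H_1$ carries $u_I$ is
\[
k_1^{1-|I|}\lambda^\flat(u_I)\,d_2(u_I)f(u_I/u_{\bar I})
\bigl(\Phi_1(u_I)\otimes\Phi_2(u_{\bar I})\bigr)F(u_I,u_{\bar I}).
\]
Comparing with $\Psi_I$, and using $\lambda(z_1)=k_1/d_1(u)$, we get
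\begin{equation}\label{off}
K_1\rho^{-1}\Psi(z_2,\dots,z_L,z_1)=\lambda(z_1)\sum_I\Psi_I\prod_{j\in I}B_j.
\end{equation}
The vector $(\Phi_1\otimes\Phi_2)F$ is symmetric in $u_I$ and in $u_{\bar I}$, so it is
holomorphic by the proof of Lemma \ref{lreg}. We may therefore return to the given value
of $u$, where all $B_j=1$.
\end{proof}

We now prove the eigenvalue equations of Theorem \ref{thN}. Since $\det G\ne0$, the
solution can be deformed with $z$, and we may assume that $z$ is generic. The operator
$\hat t(x)=w_1(x/z)\,t(x)$ is a polynomial of degree at most $2L$. It satisfies the
known identity (cf.\ \cite{WYCS})
\begin{equation}\label{inv}
t(z_i)\,\hat t(\xi z_i)=y_{11}(\xi z_i/z).
\end{equation}
Indeed, in the product of the two monodromy matrices, the factor of the site $i$ has its
image in $\omega\otimes\mathcal H$. By crossing, all factors are scalars on this
subspace. So the trace is a scalar, and its value is read off on $\vac$.

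We claim that $\hat\Lambda(x)=w_1(x/z)\Lambda(x)$ is also a polynomial of degree at most
$2L$, with
\begin{equation}\label{val}
\Lambda(z_i)=\lambda(z_i),\qquad\lambda(z_i)\hat\Lambda(\xi z_i)=y_{11}(\xi z_i/z).
\end{equation}
At the end of the nest this follows from the six-vertex formula or, in dimension one,
from $R^\flat(x)R^\flat(\xi^\flat x)=c^\flat(\xi^\flat x)$.

For the inductive step, move $u$ to a generic nearby point. Multiply $d$ by an
interpolating polynomial of degree less than $m$, chosen so that still $B_j=1$. Apart
from the zeros of $w_1(x/z)$, the possible poles of \eqref{Lam} are simple and lie at
$u_j$ and $\xi^\flat u_j$. At $u_j$ the residues of the first two terms cancel, by
\eqref{Bj}. Near $\xi^\flat u_j$ put $x=\xi^\flat v$. By \eqref{val} for
$\Lambda^\flat$, the singular part of \eqref{Lam} is that of
\[
d(x)\Bigl(\frac{f(u/v)}{\lambda^\flat(u_j)}+\frac{d(v)f(v/u)}{k_1}\Bigr).
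\]
The residue at $v=u_j$ vanishes, again by \eqref{Bj}. Only the first term of \eqref{Lam}
contributes at $z_i$, and only the last contributes to $\hat\Lambda(\xi z_i)$. When $u$
moves back, the interpolating polynomial tends to $1$. Since $\Lambda$ is bounded at
infinity, the claim follows.

Finally, $R(0)$ is triangular in its first space, and
\begin{equation}\label{t0}
t(0)=\sum_\alpha k_\alpha q^{\mu_\alpha-L}.
\end{equation}
Here $\mu_\alpha$ is the number of factors $e_\alpha$ minus the number of factors
$e_{\alpha'}$. On $\Psi$ we have $\mu_1=L-m$, and the $\mu_\alpha$ with $1<\alpha<N$ are
those of $F$. As $f(0)=q$ and $f(\infty)=q^{-1}$, induction gives
$t(0)\Psi=\Lambda(0)\Psi$. The polynomial $(\hat t(x)-\hat\Lambda(x))\Psi$ thus vanishes
at the $2L+1$ points $0,z_i,\xi z_i$. So it is zero.

\section{The norm of the Bethe state}

Let $u_1,\dots,u_m$ be distinct, with $f(u_j/u_k)\ne0,\infty$ for $j\ne k$. Put
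$X_j=u_jd'(u_j)/d(u_j)$ and $\chi(x)=xb'(x)/b(x)$. In this section we vary the chain,
that is, both $L$ and $z$.

\begin{lemma}\label{ljet}
The numbers $d(u_j)\in\C^*$ and $X_j\in\C$ can be prescribed arbitrarily, with the $z_i$
outside any given finite set.
\end{lemma}

\begin{proof}
These data lie in the group $(\C^*\times\C)^m$, and joining two chains is the group law.
The $2m$ functions $\chi(u_j/\zeta)$ and $(x\chi')(u_j/\zeta)$ of $\zeta$ are linearly
independent, as their poles at $\zeta=u_j$ show. So for $L=2m$ the map from $z$ to the
data has non-zero Jacobian, and its image contains a dense Zariski open set. The product
of two such sets is the whole group.
\end{proof}

\begin{lemma}\label{laff}
Let $S$ be $\Phi^*(v_{I'})\Phi(u_I)$, with $|I|=|I'|$, possibly multiplied by
meromorphic vectors that do not depend on the chain. Suppose that, for generic $z$, $S$
is holomorphic at the point $v_j=u_j$ ($j\in I'$). Then its value there is a polynomial
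in the $d(u_j)$ and in the $X_j$ with $j\in I\cap I'$, of degree at most one in each
$X_j$. The coefficients are holomorphic in $u$ and do not depend on the chain.
\end{lemma}

\begin{proof}
We have $\langle0|\bT(v_{I'})\bT(u_I)\vac=\prod_i\cA(z_i)$, where $\cA$ now acts on
$2|I|$ factors. We need its matrix element between $J^*\otimes\langle e_1^{\otimes|I|}|$
and $e_1^{\otimes|I|}\otimes J$. Expand in the eigenspaces $M_s$. If some $u_j$ has
charge $2$ in $s$, put it last; the projector then kills the vector. If some $v_j$ has
charge $2$, put it first; the covector then kills $M_s$. Hence $S$ is a combination of
products of distinct factors $d(u_j)$ and $d(v_j)$, with meromorphic coefficients that
do not depend on the chain.

For $j\in I\cap I'$ write $d(v_j)=d(u_j)(1+(v_j/u_j-1)X_j(v_j))$, so that
$X_j(u_j)=X_j$, and collect the monomials. By Lemma \ref{ljet}, their values at the
given point are linearly independent functions of the chain. So near that point the
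coefficients can be solved for from the values of $S$ on finitely many chains. They are
therefore holomorphic.
\end{proof}

\begin{proof}[Proof of \eqref{norm}]
Let $u$ vary as in Lemma \ref{lcyc}, with the higher roots following it. For a fixed
chain, consider the matrix of total derivatives
\[
\Gamma_{jk}=\frac{\mathrm d\log B_j}{\mathrm d\log u_k}=\delta_{jk}X_j+\gamma_{jk}(u),
\]
where $\gamma$ does not depend on the chain. It is the Schur complement of $G_1$ in $G$,
so $\det G=\det\Gamma\det G_1$. By induction, it suffices to prove that $B_j=1$ for all
$j$ implies
\begin{equation}\label{step}
\Psi^*\Psi=\nu_1^m\,d(u)\prod_{j\ne k}f(u_j/u_k)\;F^*F\;\det\Gamma.
\end{equation}
The conditions $B_j=1$ fix the $d(u_j)$. By Lemmas \ref{lreg} and \ref{laff},
$\Psi^*\Psi$ is then a polynomial $\mathcal N(X)$, of degree at most one in each $X_j$,
and holomorphic in $u$. So we may take $u$ generic.

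\emph{The zeros.} Choose any $X$ with $\det\Gamma=0$, and a vector $a\ne0$ in the kernel
of $\Gamma$. Let $D=\sum_ka_k\,\mathrm d/\mathrm d\log u_k$. Choose $z_1$ so that
\[
D\log\lambda(z_1)=-\sum_ka_k\chi(u_k/z_1)
\]
is finite and non-zero. By Lemma \ref{ljet}, complete $z_1$ to a chain with $B_j=1$ and
the given $X$, in such a way that all $\check R(z_1/z_i)$ are finite and invertible.
For this chain $DB_j=0$. Applying $D$ to \eqref{off} gives
\[
\bigl(t(z_1)-\lambda(z_1)\bigr)D\Psi=\bigl(D\lambda(z_1)\bigr)\Psi.
\]
By the dual of Lemma \ref{lcyc}, $\Psi^*$ annihilates the left side. Hence
$\mathcal N(X)=0$.

The polynomial $\det\Gamma$ has degree exactly one in each $X_j$, so it has no repeated
factor. It therefore divides $\mathcal N$. The quotient is a constant, namely the
coefficient of $X_1\cdots X_m$ in $\mathcal N$.

\emph{The leading coefficient.} For one particle,
\begin{equation}\label{one}
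\Phi^*(u_j)\Phi(u_j)=\nu_1\,d(u_j)X_j\,1_W.
\end{equation}
For one site this is the identity $w_3w_4/w_1^2=\nu_1xb'(x)$. The general case follows
from \eqref{co} and its dual.

By Lemma \ref{ljet}, we can take
$\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_m$, where the $d_k(u_j)$ are fixed
and $u_jd_k'(u_j)/d_k(u_j)=\delta_{jk}X_k$. Expand $\Psi$ and $\Psi^*$ by \eqref{co}.
The block $\mathcal H_k$ contributes $\Phi_k^*(u_{I_k'})\Phi_k(u_{I_k})$. By Lemma
\ref{laff}, this involves no variable other than $X_k$, and it involves $X_k$ only if
$k\in I_k\cap I_k'$. So $X_1\cdots X_m$ arises only from $I_k=I_k'=\{k\}$ for all $k$.
That term has the scalar factor $\prod_{j\ne k}d_k(u_j)f(u_j/u_k)$. Together with
\eqref{one}, this gives \eqref{step}.
\end{proof}

\section{Completeness}

Let $q>0$, $q\ne1$. The lemmas of this section hold for all five families. For
D$_n^{(1)}$, the local equations and the proofs of Lemmas \ref{lcount} and \ref{lsep}
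are modified in the appendix.

\subsection{Counting the solutions}

We look for solutions with $z$ near $\mathbf 1=(1,\dots,1)$ and $\tau$ near $0$. The
roots will form clusters $a=1,\dots,N-1$. For $a\le n$, the cluster has colour $a$ and
centre $s_a=1$. For $a=N-l>n$, it has colour $l$ and centre $s_a=q^{2l}/\xi$, and we put
$\tau_a=\tau_l$. Let $P_a$ be the monic polynomial whose zeros are the roots of the
cluster $a$ divided by $s_a$. Put $P_0=\prod_i(x-z_i)$ and $P_N=1$. We allow all degrees
$L\ge\deg P_1\ge\dots\ge\deg P_{N-1}\ge0$.

Fix a small closed disc $\mathbb D$ about $1$, and keep all zeros in a smaller
concentric disc. Inserting the centres into \eqref{Bl} shows that a factor linking two
clusters has a zero or a pole only if the clusters are consecutive. More precisely, if
the cluster $a$ has colour $l$, then
\[
\cB_l(s_ax)=\frac{P_{a-1}(x)}{\tau_aU_a(x)P_{a+1}(x)},\qquad x\in\mathbb D.
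\]
Here $U_a$ is a \emph{unit}: it is holomorphic in $x$, $z$ and the coefficients of the
polynomials, it never vanishes, and it does not depend on $\tau$. The roots are regular
exactly when consecutive polynomials are coprime. In that case \eqref{BE} is equivalent,
multiplicities included, to
\begin{equation}\label{loc}
P_{a-1}=S_aP_a+\tau_aU_aP_{a+1},\qquad a=1,\dots,N-1,
\end{equation}
with $S_a$ holomorphic on $\mathbb D$. We read \eqref{loc} as the vanishing of the
remainder of $P_{a-1}-\tau_aU_aP_{a+1}$ modulo $P_a$. This system has as many equations
as unknowns, and it is holomorphic at $\tau=0$.

\begin{lemma}\label{lcount}
Over a small polydisc $\Omega$ about $(z,\tau)=(\mathbf1,0)$, the local solutions form a
finite branched cover of total degree $N^L$. Moreover:
\begin{enumerate}
\item[(i)] For $\tau$ in a non-empty open set $\Omega_0\subset(\C^*)^n$, all solutions
over $(\mathbf1,\tau)$ are regular.
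\item[(ii)] Outside a proper analytic subset $Z\subset\Omega$, all solutions are
non-degenerate, and their $N^L$ sequences $(\lambda(z_1),\dots,\lambda(z_L))$ are
distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\tau=0$ the system says that $P_a$ divides $P_{a-1}$. For $z=\mathbf1$ and given
degrees it has exactly one solution. An isolated zero of a square holomorphic system
deforms to a finite branched cover \cite[ch.~5]{GH}.

For distinct $z_i$ and $\tau=0$, a solution is a choice of numbers $0\le a_i\le N-1$,
with $z_i$ a zero of exactly $P_0,\dots,P_{a_i}$. A monic divisor of a fixed polynomial
with simple zeros has no first-order deformation. So for each $l\ge0$, the Jacobian of
the subsystem of colours greater than $l$ is non-zero at these points. In particular,
the degree is $N^L$.

If all $\tau_l\ne0$, a common zero of $P_{a-1}$ and $P_a$ is a zero of $P_{a+1}$, and
finally of $P_N=1$. There is therefore none, which proves (i).

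It is enough to check (ii) for fixed distinct $z_i$ and small generic $\tau$.
Non-degeneracy follows from the Jacobians just found. Multiply the Bethe equations of
the $a_i$ roots that tend to the points $s_az_i$. The factors linking two of these roots
cancel in pairs. All other factors have finite non-zero limits, except the twists and
the factor linking the first cluster to $z_i$. Hence
\[
\tau_1\cdots\tau_{a_i}\,\lambda(z_i)/k_1
\]
has a finite non-zero limit as $\tau\to0$. This distinguishes the $N^L$ choices.
\end{proof}

With Theorem \ref{thN}, this already proves completeness for generic inhomogeneous
chains. In the homogeneous limit, vectors could vanish, eigenvalues could merge, and
solutions could collide. We exclude these in turn.

\subsection{The vectors do not vanish}

\begin{lemma}\label{lnz}
Let $\tau\in\Omega_0$. Every solution $y$ over $(\mathbf1,\tau)$ has $\Psi(y)\ne0$. It
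satisfies the eigenvalue equations and \eqref{norm2}.
\end{lemma}

\begin{proof}
Move $(z,\tau)$ slightly, to a point outside $Z$. Then $y$ splits into non-degenerate
solutions $y_1,\dots,y_r$, and the second assertion follows by continuity. The
eigenvalues of the $t(z_i)$ separate these solutions, so $\Psi^*(y_j)\Psi(y_1)=0$ for
$j\ne1$. By \eqref{norm2}, the covector
\[
\ell=\sum_j\frac{\Psi^*(y_j)}{\Theta(y_j)\Delta(y_j)}
\]
satisfies $\ell\,\Psi(y_1)=1$. Now $\Psi^*/\Theta$ is holomorphic near $y$, and $\ell$
is the sum of its Grothendieck residues for the system \eqref{BE}. This sum is an
integral over a fixed cycle \cite[ch.~5]{GH}, so $\ell$ has a limit as the parameters
move back. In the limit $\ell\,\Psi(y)=1$.
\end{proof}

\subsection{The eigenvalue determines the solution}

\begin{lemma}\label{lsep}
The set $\Omega_0$ can be chosen so that distinct solutions over $(\mathbf1,\tau)$,
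$\tau\in\Omega_0$, have distinct eigenvalues.
\end{lemma}

\begin{proof}
Let $P$ and $\tilde P$ be two solutions with the same $\Lambda$. Write $\delta$ for the
difference of corresponding quantities, and put
$\epsilon=\max_a\sup_{\mathbb D}|\delta P_a|$. The symbol $O(\epsilon)$ denotes a
holomorphic function on $\mathbb D$ bounded by $\epsilon$ times a constant independent
of $\tau$. We have $\delta U_a,\delta S_a=O(\epsilon)$. For equal degrees this follows
from holomorphy, and otherwise $\epsilon$ is bounded below. If a function $O(\epsilon)$
is divisible by $P_a$, the quotient is $O(\epsilon)$, by the maximum principle. We claim
that
\begin{equation}\label{ind}
\delta P_{a-1},\ \delta P_a\ \in\ \mathcal M_a:=O(\epsilon)P_{a-1}+O(\epsilon)P_a.
\end{equation}

Since $\Psi\neq0$, the eigenvalue is holomorphic on $\mathbb D$ and continuous in the
parameters. So the equalities $\Lambda(z_i)=\lambda(z_i)$ become
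$\Lambda\equiv\lambda\pmod{(x-1)^L}$ in the homogeneous limit. Moreover
$\lambda=k_1U_0/P_1$, with a unit $U_0$. Hence $P_0$ divides
$U_0\tilde P_1-\tilde U_0P_1$. This is \eqref{ind} for $a=1$.

Assume \eqref{ind} for some $a$. By \eqref{loc},
\begin{equation}\label{gain}
\mathcal M_a\subset O(\epsilon)P_a+\tau_aO(\epsilon)P_{a+1}.
\end{equation}
Subtracting the two copies of \eqref{loc} gives
$\tau_a\delta(U_aP_{a+1})\in\mathcal M_a$. We reduce modulo $P_a$ and cancel $\tau_a$,
obtaining $\delta P_{a+1}\equiv O(\epsilon)P_{a+1}\pmod{P_a}$. This proves \eqref{ind}
for $a+1$.

By \eqref{ind} and \eqref{gain}, the remainder of $\tilde P_a$ modulo $P_a$ is
$O(\tau_a\epsilon)$. As $\tilde P_a$ is monic, this excludes
$\deg\tilde P_a<\deg P_a$ for small $\tau$. By symmetry the degrees are equal, and then
the remainder is $\delta P_a$. So
$\epsilon\le\mathrm{const}\cdot\epsilon\max_l|\tau_l|$, and $\epsilon=0$ for small
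$\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

Choose real numbers $\gamma_1,\dots,\gamma_L$ and $\tau\in\Omega_0$ so that the curve
\[
z_j(s)=\frac{1+\mathrm i\gamma_js}{1-\mathrm i\gamma_js},\qquad\tau\ \text{fixed},
\]
is not contained in $Z$. This is possible because a non-zero holomorphic function of $z$
cannot vanish on an open piece of the torus $|z_j|=1$. After perturbing $\tau$, we may
assume that $k_1,\dots,k_n$ are algebraically independent over
$\mathbb F=\mathbb Q(\mathrm i,q^{1/2},\gamma_1,\dots,\gamma_L)$.

Suppose that a solution $y$ over $(\mathbf1,\tau)$ has multiplicity greater than one.
Then two different solutions along the curve tend to $y$. They are Puiseux series in
$s$, algebraic over $\C(s)$. Their Bethe vectors have different joint eigenvalues for
the $t(z_j)$, and they have the same constant term $\Psi(y)\ne0$.

There is an automorphism of the field $\C$ that fixes $\mathbb F$ and sends
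$k_1,\dots,k_n$ to algebraically independent numbers of modulus one. Apply it to the
coefficients of the series. The new series are algebraic, hence convergent, and all the
statements of the last paragraph are preserved. But now $K$ is unitary, and
$|z_j(s)|=1$ for real $s$. Since $\check R$ is symmetric and has real coefficients,
\[
\check R(x)^\dagger=\check R(\bar x)=\check R(x)^{-1}\qquad(|x|=1).
\]
So the operators $t(z_j)$ are unitary, by \eqref{tz}. The two vectors are therefore
orthogonal for small $s>0$, and they cannot have the same non-zero limit.

Thus all multiplicities are one. There are $N^L$ distinct regular solutions, each with
$\Delta\ne0$. By Lemmas \ref{lnz} and \ref{lsep}, they give non-zero eigenvectors with
distinct eigenvalues. These form a basis, and \eqref{res} follows from \eqref{norm2}.

The solutions are algebraic over $\mathbb Q(q^{1/2},k_1,\dots,k_n)$, and all these
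properties are expressed by finitely many polynomial equalities and inequations. As the
$k_l$ are algebraically independent, the properties survive specialization to a
non-empty Zariski open set of twists. If we start from a transcendental $q$, we obtain
in the same way an open set of pairs $(q^{1/2},K)$. Its projection omits only finitely
many values of $q$. \qed

\subsection{Periodic boundary conditions: proof of Theorem \ref{thP}}

We use the twist as a regulator, as was done for the singular solutions of the
Heisenberg chain in \cite{NW}. By Lemma \ref{lcount} and Theorem \ref{thN}, the $t(z_j)$
have simple joint spectrum for $(z,K)$ in a Zariski open set. At the unitary points of
this set they are unitary and commute with $t(x)$, so $t(x)$ is normal. By continuity,
$t(x)$ is normal for $z=\mathbf1$ and every unitary $K$. For such $K$ the basis of
Theorem \ref{thC} is therefore orthogonal.

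Choose integers $r_l$ so that the curve $k_l=s^{r_l}$ meets the open set of Theorem
\ref{thC}. It then lies in that set for all but finitely many $s$. The roots and the
lines $\C\Psi$ are algebraic functions of $s$, so they have limits as
$s=e^{\mathrm i\phi}$, $\phi\downarrow0$. Orthogonality and the eigenvalue equation pass
to the limit. \qed

\section{Conclusion}

For the five families of \cite{LS}, the nested Bethe ansatz produces every eigenvector
of the homogeneous transfer matrix with generic twist, together with its norm. Formula
\eqref{res} justifies sums over Bethe states in finite volume.

Three questions are not settled here.

a) At the homogeneous point we have not excluded repeated roots within one colour. They
are covered by \eqref{BE} and \eqref{norm2}. Nor have we shown that \eqref{BE} has no
regular solutions besides the $N^L$ constructed.

b) The exceptional twists and complex values of $q$ are not determined. At $K=1$ the
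limiting roots may be singular or infinite, so the limit in Theorem \ref{thP} is part of
the statement. Theorem \ref{thN} applies directly to the non-degenerate periodic
solutions.

c) As in \cite{LS}, the D$_{n+1}^{(2)}$ models are not treated.

\section*{Appendix: D$_n^{(1)}$ vertex models}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

Each colour $l\le n-2$ has two clusters, with centres $1$ and $q^{2l}/\xi$. The colours
$n-1$ and $n$ have one cluster each, with centre $1$. We denote their polynomials by
$P_\pm$ and their twists by $\tau_\pm$. Let $A,C$ be the polynomials of the first and
second clusters of colour $n-2$, and let $A_0,C_0$ be those of colour $n-3$. For $n=3$,
put $A_0=P_0$ and $C_0=1$. Write $\kappa=\tau_{n-2}$ and
$\eta=\max_{l\le n-2}|\tau_l|$.

The clusters of colour at most $n-3$ obey \eqref{loc}. For the other four, \eqref{Bl}
gives, with units $U_\pm,U_C,U_A$,
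\begin{equation}\label{D1}
\begin{gathered}
A\equiv\tau_\pm U_\pm C\pmod{P_\pm},\qquad
P_+P_-\equiv\kappa U_CAC_0\pmod C,\\
A_0C\equiv\kappa U_AP_+P_-\pmod A.
\end{gathered}
\end{equation}
Regularity means that consecutive members of the two sequences
$\dots,A_0,A,P_\pm,C,C_0,\dots$ are coprime, and that $A$ and $C$ are coprime. We take
the degrees to be non-increasing along both sequences.

At $\tau=0$ the system \eqref{D1} can have non-isolated solutions, so we replace it.
Divide with remainder, $A-\tau_\pm U_\pm C=S_\pm P_\pm+r_\pm$, and let $Y$ be the
quotient of $P_+P_--\kappa U_CAC_0$ by $C$. We impose
\begin{equation}\label{D2}
\begin{gathered}
r_+=0,\qquad\deg r_-<\deg C,\qquad P_\pm\equiv\kappa U_CS_\mp C_0\pmod C,\\
A_0\equiv\kappa U_AY\pmod A.
\end{gathered}
\end{equation}
There are again as many equations as unknowns. Modulo $C$ they give
$r_-\equiv S_+P_+-S_-P_-\equiv0$, so $r_-=0$. They also give
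$P_+P_-\equiv\kappa U_CC_0S_+P_+\equiv\kappa U_CC_0A$. Multiplying the last congruence
of \eqref{D2} by $C$ gives the last one of \eqref{D1}. For regular roots, $P_\pm$ are
invertible modulo $C$, and $C$ is invertible modulo $A$. These steps can then be
reversed, so the two systems are equivalent, multiplicities included.

\subsection*{Proof of Lemma \ref{lcount}}

At $\tau=0$ the system says that each polynomial divides its predecessors. For distinct
$z_i$, the clusters that contain a given $z_i$ form a set closed under taking
predecessors. There are $(n-1)+3+(n-2)=N$ such sets, and the products of their twists
are distinct monomials. The degree and part (ii) now follow as before, once (i) is
known. For $G_{n-2}$ and $G_{n-1}$ one uses the first congruences of \eqref{D1}.

For (i), take $z=\mathbf1$, $\eta=0$ and small $\tau_\pm\ne0$. Then $A$ and $C$ are
powers of $x-1$, say $A/C=(x-1)^e$, and $P_\pm=T_\pm C$ with
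\begin{equation}\label{D3}
S_\pm T_\pm=(x-1)^e-\tau_\pm U_\pm.
\end{equation}
So $S_\pm(1)\ne0$. Since the cover is finite, $S_\pm$ and $C$ have no common zero in any
nearby fibre.

In such a fibre let all $\tau_l\ne0$. As before, \eqref{loc} makes the consecutive
polynomials from $C$ onwards coprime. By \eqref{D2}, $C$ is coprime to $P_\pm$, and hence
to $A\equiv S_+P_+$. By \eqref{D1}, $A$ is coprime to $P_\pm$, and then to $A_0$.
Equation \eqref{loc} treats the remaining pairs. \qed

\subsection*{Proof of Lemma \ref{lsep}}

Outside finitely many hypersurfaces in the space of twists, \eqref{t0} determines the
weight. So we may assume that the two solutions have the same $\deg P_\pm$. The last
congruence of \eqref{D2} has the form \eqref{loc}. The induction \eqref{ind} therefore
gives
\begin{equation}\label{D4}
\delta A,\ \delta Y\in O(\epsilon)A+O(\epsilon)Y,
\end{equation}
with constants independent of $\tau$.

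From now on keep $\tau_\pm$ near fixed non-zero values, on which further constants may
depend. Write $P_\pm=T_\pm C+\kappa U_CS_\mp C_0$. The function
$\Sigma=S_\pm T_\pm+\tau_\pm U_\pm$ is the same for both signs, and
\[
\begin{pmatrix}A\\Y\end{pmatrix}=
\begin{pmatrix}\Sigma&U_CS_+S_-\\T_+T_-&U_C(S_+T_++S_-T_--\Sigma)\end{pmatrix}
\begin{pmatrix}C\\\kappa C_0\end{pmatrix}.
\]
The determinant is $-\tau_+\tau_-U_+U_-U_C$, which never vanishes. Inverting the matrix,
we get from \eqref{D4}
\[
\delta C,\ \kappa\,\delta C_0\in O(\epsilon)C+\kappa\,O(\epsilon)C_0.
\]
So the induction continues to the last cluster. For small $\eta$, all polynomials other
than $P_\pm$ have equal degrees in the two solutions and differ by $O(\eta\epsilon)$.

Suppose that there are pairs of distinct solutions with equal eigenvalues and
$\eta\to0$. Pass to a convergent subsequence. Both limits satisfy \eqref{D3}, and
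\eqref{D4} gives
\begin{equation}\label{D5}
\tilde T_+\tilde T_-\equiv H\,T_+T_-\pmod{(x-1)^e},
\end{equation}
where $H$ is bounded on $\mathbb D$ uniformly in $\tau_\pm$. We claim that the limits
coincide if $\tau_-/\tau_+$ is a fixed number transcendental over $\mathbb Q(q)$ and
$\tau_+$ is small enough.

This is clear for $e=0$. For $e>0$ put $x=1+\tau_+^{1/e}v$ and let $\tau_+\to0$. By
\eqref{D3}, the zeros of $T_\pm$ tend to a set $\zeta_\pm I_\pm$. Here $I_\pm$ is a set
of $e$-th roots of unity, and $\zeta_-/\zeta_+$ is transcendental, since the limits of
$U_\pm$ lie in $\mathbb Q(q)$. By the implicit function theorem, $I_\pm$ determines
$T_\pm$, and the equations for its zeros have non-zero Jacobian.

In the variable $v$, the function $H$ tends to a constant along a subsequence. Taking
logarithmic derivatives in \eqref{D5} gives
\[
\sum_\pm\zeta_\pm^{-k}\Bigl(\sum_{v\in I_\pm}v^{-k}
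-\sum_{v\in\tilde I_\pm}v^{-k}\Bigr)=0,\qquad0<k<e.
\]
The brackets are algebraic numbers, so each of them vanishes. As
$|I_\pm|=|\tilde I_\pm|$, Fourier inversion gives $I_\pm=\tilde I_\pm$. This proves the
claim.

Fix such $\tau_\pm$. Near the common limit, factor $P_\pm=T_\pm^\circ C_\pm$ into monic
polynomials close to $T_\pm$ and to $C$, which are coprime. By \eqref{D2}, $C_\pm-C$ is
$\kappa$ times a holomorphic function of the unknowns. So
$\delta C_\pm=O(\eta\epsilon)$. The zeros of $T^\circ_\pm$ solve a system with non-zero
Jacobian, in which $A$, $C$ and $C_\pm$ are parameters. So
$\delta T_\pm^\circ=O(\eta\epsilon)$ as well. Thus $\epsilon=O(\eta\epsilon)$, and
$\epsilon=0$ for small $\eta$. This is a contradiction. \qed

\end{document}
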